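\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, citecolor=black, linkcolor=black, urlcolor=black]{hyperref}

\def\bfs{\boldsymbol}
\def\pa{\partial}
\def\bp{{\bar\partial}}
\def\sm{\setminus}
\def\ve{\varepsilon}
\def\wh{\widehat}
\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\def\SLE{\mathrm{SLE}}
\def\Re{\mathrm{Re}}
\def\Im{\mathrm{Im}}
\def\supp{\mathrm{supp}}
\def\FF{\mathcal{F}}
\def\OO{\mathcal{O}}
\def\XX{\mathcal{X}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\E{\mathbf{E}}
\def\H{\mathbb{H}}

\newcommand\subsubsec[1]{\medskip\noindent\textbullet~\emph{#1.}~}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{egs*}{Examples}
\newtheorem*{def*}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\begin{document}

\title[Stochastic exponentials and SLE martingale-observables]{Coulomb gas correlations as stochastic exponentials and martingale-observables for SLE}
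\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{conformal field theory, Gaussian free field, martingale-observables, SLE}
\subjclass[2020]{Primary 60J67, 81T40; Secondary 30C35}

\begin{abstract}
Kang and Makarov showed that the OPE family of the Gaussian free field with a symmetric background charge produces martingale-observables for chordal/radial SLE with force points and spins.
We give a short proof of their theorem.
Once the tip of the curve is sent to infinity, the chordal and radial flows obey a single equation, and a Coulomb gas correlation becomes its initial value times a stochastic exponential.
This exponential stays holomorphic when charges collide, so the theorem follows from Taylor's formula.
The proof uses no stress tensor, Ward identity, or null vector equation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and results} \label{sec: intro}

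The conformal field theory of Belavin, Polyakov, and Zamolodchikov \cite{BPZ84} describes a critical planar model through correlations of local fields, while Schramm-Loewner evolution (SLE, \cite{Schramm00}) describes it through interfaces.
Bauer and Bernard \cite{BB03,BB04} linked the two descriptions: a correlation function, computed in the complement of the growing curve, should be a martingale.
Versions with force points are due to Cardy \cite{Cardy04} and Kyt\"ol\"a \cite{Kytola06}.

Kang and Makarov turned this principle into a theorem about the fields that the Gaussian free field generates under operator product expansion (OPE).
They treated the standard chordal case in \cite{KM13}, the standard radial case in \cite{KM12}, and arbitrary force points and spins in \cite[Theorem~1.5]{KM21}.
Their proof constructs a stress tensor and establishes Ward's identities at the nodes and at the punctures.
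Together with the level two degeneracy of the one-leg operator, these yield the BPZ-Cardy equations, to which It\^o's formula is applied.
The same scheme is followed in \cite{ABK} for multiply connected domains.

In this paper we prove the general theorem of \cite{KM21} without these intermediate steps.
Two observations replace them.
First, if the tip is sent to infinity, then the chordal and radial flows satisfy the same equation, and the target needs no separate treatment.
A few lines of It\^o's calculus then factor every Coulomb gas correlation into its initial value and a stochastic exponential.
Second, all the singularities that an operator product expansion has to resolve belong to the initial value, which is not random.
Consequently each observable is a fixed linear combination of finitely many derivatives of an exponential martingale.

The exponential martingale has well-known antecedents.
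Coulomb gas products with real charges are the Girsanov densities of $\SLE(\kappa,\bfs\rho),$ see \cite{Werner04,Dubedat05}.
The closest result to Theorem~\ref{exponential} below is that of Schramm and Wilson \cite[Theorem~6]{SW05}, who verify by It\^o's formula that such products are local martingales and also record the radial version.
The couplings of SLE with the free field in \cite{SS13,Dubedat09,IK13} rest on the fact that the mean of the field is a local martingale whose bracket compensates the decrease of Green's function; formula \eqref{eq: dK} is a holomorphic relative of this fact.
Martingales are extracted from a generating martingale, by expansion at the target point, in \cite{BB03b,Kytola07}.
What we add is the choice of uniformization, which covers all cases by one short computation, and the passage from the exponential to the entire extended OPE family.
We borrow the definitions of \cite{KM21} but none of its results.

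\subsection{Fields with background charge} \label{ss: fields}
Let $D\subsetneq\C$ be a simply-connected domain and $S$ its Schottky double, with involution $x\mapsto x^*.$
A \emph{uniformization} is a conformal map $w:S\to\wh\C.$
Derivatives and fields are evaluated in local charts.
Near $z^*$ we use the reflection of the chart near $z,$ and at a boundary point we use a chart that is real on $\pa D.$
A \emph{divisor} $\bfs\sigma=\sum\sigma_j\cdot x_j$ is a finite combination of points of $S$ with complex charges.
We write $\int\bfs\sigma=\sum\sigma_j,$ and $f(\bfs\sigma)=\sum\sigma_jf(x_j)$ for a function $f.$
A divisor $\bfs\tau$ is \emph{neutral} if $\int\bfs\tau=0.$
Throughout, $\kappa>0$ and
\begin{equation} \label{eq: ab}
a=\pm\sqrt{2/\kappa},\qquad b=a(\kappa/4-1).
\end{equation}

\subsubsec{Coulomb gas correlations}
For distinct points $x_j$ and $\int\bfs\sigma=2b,$ put
\begin{equation} \label{eq: C}
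C[\bfs\sigma]=\prod_j w'(x_j)^{\sigma_j^2/2-b\sigma_j}\prod_{j<k}\big(w(x_j)-w(x_k)\big)^{\sigma_j\sigma_k}.
\end{equation}
If $w(x_j)=\infty,$ the differences involving $x_j$ are dropped and $w'(x_j)$ is read as $(-1/w)'(x_j).$
The choice of $w$ does not matter, see Lemma~\ref{invariance}.
We fix $p\in\pa D$ and a \emph{symmetric background charge}
$$\bfs\beta=a\cdot p+\bfs\eta,\qquad \bfs\eta=\sum\beta_k\cdot q_k,\qquad \int\bfs\beta=2b,\qquad \bfs\beta(x^*)=\overline{\bfs\beta(x)}.$$
The \emph{punctures} $q_k\in S\sm\{p\}$ form a symmetric set, which includes the target $q$ of the SLE; some $\beta_k$ may vanish.
The punctures are the force points, and non-real charges give the spins.

\subsubsec{Bosonic fields and OPE exponentials}
For neutral $\bfs\tau,$ the chiral boson $\Phi[\bfs\tau]$ is the centered generalized Gaussian, linear in $\bfs\tau,$ with
\begin{equation} \label{eq: covariance}
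\E\,\Phi[\bfs\tau]\Phi[\bfs\tau']=-\sum_{x,y}\bfs\tau(x)\bfs\tau'(y)\log\big(w(x)-w(y)\big)
\end{equation}
for disjoint supports.
In particular, $\Phi(z)=\Phi[1\cdot z-1\cdot z^*]$ is the Gaussian free field in $D$ with Dirichlet boundary condition.
Correlations are computed by Wick's formula, and $\ee^{\odot}$ stands for Wick's exponential.
Set
\begin{alignat*}{2}
\Phi_{\bfs\beta}[\bfs\tau]&=\Phi[\bfs\tau]+\varphi^+_{\bfs\beta}(\bfs\tau)\qquad&&(\supp\,\bfs\tau\cap\supp\,\bfs\beta=\emptyset),\\
\OO_{\bfs\beta}[\bfs\tau]&=\frac{C[\bfs\beta+\bfs\tau]}{C[\bfs\beta]}\,\ee^{\odot i\Phi[\bfs\tau]}\qquad&&(p\notin\supp\,\bfs\tau),
\end{alignat*}
where $\varphi^+_{\bfs\beta}(x)=ib\log w'(x)-i\sum_y\bfs\beta(y)\log(w(x)-w(y)),$ the term with $w(y)=\infty$ being dropped.
We call these fields the \emph{generators}.
The modified free field is $\Phi_{\bfs\beta}(z)=\Phi_{\bfs\beta}[1\cdot z-1\cdot z^*].$
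Note that an exponential may carry charges at the punctures.

\subsubsec{The OPE family}
The (extended) \emph{OPE family} $\FF_{\bfs\beta}$ is built from the generators, among them $1=\OO_{\bfs\beta}[\bfs0],$ by three operations: linear combination, differentiation $\pa,\bp$ at nodes other than punctures, and OPE multiplication.
An OPE product $X*Y$ is a coefficient of the asymptotic expansion of $X(\zeta)Y(z)$ as $\zeta\to z,$ taken within correlations in a fixed chart.
The expansion may contain complex powers and logarithms.
We allow any of its coefficients, and any point $z\ne p$ of $D\cup\pa D.$
Thus $\FF_{\bfs\beta}$ contains the current $J_{\bfs\beta}=\pa\Phi_{\bfs\beta},$ the Virasoro field $-\frac12J_{\bfs\beta}*J_{\bfs\beta}+ib\pa J_{\bfs\beta},$ boundary values of fields, and the rooted fields $X_1*(\cdots*(X_n*1_{q_k})\cdots).$
A \emph{string} is a tensor product of fields with distinct nodes.
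As in \cite{KM21}, exponentials that share a puncture are multiplied by adding their divisors.

\subsection{SLE and martingale-observables} \label{ss: MO}
Let $g_0$ map $(D,p,q)$ conformally onto $(\H,0,\infty)$ in the chordal case and onto $(\D,1,0)$ in the radial case, and extend it to $S$ by reflection.

\subsubsec{SLE with force points and spins}
Chordal and radial $\SLE[\bfs\beta]$ are given, respectively, by
\begin{equation} \label{eq: Loewner}
\pa_tg_t=\frac2{g_t-\xi_t},\qquad\qquad \pa_tg_t=g_t\,\frac{\ee^{i\xi_t}+g_t}{\ee^{i\xi_t}-g_t},
\end{equation}
where $\xi_0=0$ and
$$\dd\xi_t=\sqrt\kappa\,\dd B_t+\kappa\,(\pa_\xi\log Z)\,\dd t.$$
Here $B$ is a standard Brownian motion.
The partition function $Z$ is $|C[\bfs\beta]|$ in the identity chart, with the charge $a$ at the driving point ($\xi$ or $\ee^{i\xi}$) and the charges $\beta_k$ at $g_t(q_k).$
The process is defined until some $g_t(q_k)$ meets the driving point.
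We solve \eqref{eq: Loewner} on the whole sphere, on which $\infty$ is a fixed point, and denote by $T_x$ the lifetime of $t\mapsto g_t(x).$
The map $g_t$ is holomorphic and injective on the symmetric open set $\Omega_t=\{x\in S\sm\{p\}:T_x>t\}.$
The \emph{tip} $\gamma_t$ is the prime end of $D_t=D\cap\Omega_t$ that $g_t$ sends to the driving point.

\subsubsec{Martingale-observables}
Let $\XX$ be a string in $\FF_{\bfs\beta},$ and fix charts at its nodes.
Let $M_t$ be the correlation $\E\,\XX$ computed in these charts for the domain $D_t$ with background charge $a\cdot\gamma_t+\bfs\eta.$
Equivalently, one computes it in $\H$ or $\D$ and pulls it back by $g_t.$
Branches of powers and logarithms are chosen at $t=0$ and continued in $t.$
Another choice, or another ordering of the points, changes the generators only by multiplicative or additive constants.
One calls $\E\,\XX$ a \emph{martingale-observable} if $M_t$ is a local martingale up to the first time at which a node or a puncture is swallowed.

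\begin{thm}[Kang--Makarov] \label{main}
Let $a,b$ be as in \eqref{eq: ab}, and let $\bfs\beta$ be a symmetric background charge with $\int\bfs\beta=2b$ and charge $a$ at $p.$
For every string $\XX$ in $\FF_{\bfs\beta},$ the correlation $\E\,\XX$ is a martingale-observable for chordal/radial $\SLE[\bfs\beta].$
\end{thm}

\subsubsec{An exponential formula}
In the chordal and radial cases, respectively, put
\begin{equation} \label{eq: h}
h_t=\frac1{\xi_t-g_t},\qquad\qquad h_t=\frac i2\,\frac{\ee^{i\xi_t}+g_t}{\ee^{i\xi_t}-g_t}.
\end{equation}
In both cases $h_t$ maps $(D_t,\gamma_t)$ onto $(\H,\infty),$ it is finite on $\Omega_t,$ and $h_t(x^*)=\overline{h_t(x)}.$
We write $M_t[\bfs\tau]$ for the process $M_t$ attached to $\XX=\OO_{\bfs\beta}[\bfs\tau].$

\begin{thm} \label{exponential}
Let $\bfs\tau=\sum\tau_j\cdot x_j$ be neutral, with $x_j\ne p.$
As long as the points $x_j$ and $q_k$ are in $\Omega_t,$ we have $M_t[\bfs\tau]=M_0[\bfs\tau]\,N_t[\bfs\tau],$ where
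$$N_t[\bfs\tau]=\exp\Big(a\sqrt\kappa\int_0^th_s(\bfs\tau)\,\dd B_s-\int_0^th_s(\bfs\tau)^2\,\dd s\Big).$$
The factor $N_t[\bfs\tau]$ is a local martingale.
It is holomorphic in the charges $\tau_j$ and in the points $x_j\in\Omega_t,$ also where these points collide with each other or with the punctures.
\end{thm}

Theorem~\ref{exponential} is proved in Section~\ref{sec: flow}, and Theorem~\ref{main} is deduced from it in Section~\ref{sec: OPE}.

\section{Coulomb gas correlations} \label{sec: Coulomb}

In this section we check that \eqref{eq: C} may be computed in any uniformization, and that $\E\,\OO_{\bfs\beta}[\bfs\tau]$ is a generating function for the correlations of the generators.
Both facts are standard, and the route taken in the first proof is suggested in \cite[Subsection~2.3]{KM21}.

\begin{lem} \label{invariance}
Up to the choice of branches, $C[\bfs\sigma]$ does not depend on $w.$
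\end{lem}

\begin{proof}
Since $\int\bfs\sigma=2b,$ the exponent of $w'(x_j)$ equals $-\frac12\sigma_j\sum_{k\ne j}\sigma_k.$
Therefore
$$C[\bfs\sigma]=\prod_{j<k}E(x_j,x_k)^{\sigma_j\sigma_k},\qquad E(x,y)=\frac{w(x)-w(y)}{\sqrt{w'(x)w'(y)}},$$
and $E^2$ is unchanged when $w$ is composed with a M\"obius map.
At a pole $x$ of $w,$ the value of $E(x,y)^{-2}$ is $(-1/w)'(x)\,w'(y),$ which agrees with the convention in \eqref{eq: C}.
\end{proof}

\begin{lem} \label{generating}
For neutral divisors $\bfs\tau^1,\dots,\bfs\tau^n$ with disjoint supports,
$$\E\,\OO_{\bfs\beta}[\bfs\tau^1]\cdots\OO_{\bfs\beta}[\bfs\tau^n]=\E\,\OO_{\bfs\beta}[\bfs\tau^1+\cdots+\bfs\tau^n].$$
Moreover, $\Phi_{\bfs\beta}[\bfs\tau]=-i\,\pa_s|_{s=0}\,\OO_{\bfs\beta}[s\bfs\tau]$ within correlations.
\end{lem}

\begin{proof}
Choose $w$ with its pole at $p.$
By \eqref{eq: C}, $\log C[\bfs\sigma]$ is a polynomial of degree two in the charges, and the coefficient of $\bfs\sigma(x)\bfs\sigma(y),$ for distinct $x,y\ne p,$ is $\log(w(x)-w(y)).$
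In view of \eqref{eq: covariance},
$$\frac{C[\bfs\beta+\sum\bfs\tau^l]}{C[\bfs\beta]}=\exp\Big(-\sum_{l<l'}\E\,\Phi[\bfs\tau^l]\Phi[\bfs\tau^{l'}]\Big)\prod_l\frac{C[\bfs\beta+\bfs\tau^l]}{C[\bfs\beta]}.$$
By Wick's formula, the exponential factor is $\E\prod_l\ee^{\odot i\Phi[\bfs\tau^l]}.$
This proves the first assertion.
The second holds because, at $s=0,$ the derivative of $\log C[\bfs\beta+s\bfs\tau]$ is $i\varphi^+_{\bfs\beta}(\bfs\tau)$ and that of $\ee^{\odot is\Phi[\bfs\tau]}$ is $i\Phi[\bfs\tau].$
\end{proof}

\section{Loewner flow with the tip at infinity} \label{sec: flow}

In this section we derive one equation for the two flows \eqref{eq: h} and use it to prove Theorem~\ref{exponential}.
Let $\ve=0$ in the chordal case and $\ve=1/4$ in the radial case.

\subsection{The common equation}

\begin{lem} \label{flow}
At every point of $\Omega_t,$
\begin{equation} \label{eq: dh}
\dd h_t=(h_t^2+\ve)\big((\kappa-2)h_t\,\dd t-\dd\xi_t\big).
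\end{equation}
The driving process satisfies
\begin{equation} \label{eq: dxi}
\dd\xi_t=\sqrt\kappa\,\dd B_t+\kappa a\,h_t(\bfs\eta)\,\dd t.
\end{equation}
\end{lem}

\begin{proof}
At $q$ and $q^*,$ the value of $h_t$ is a constant root of $h^2+\ve,$ so \eqref{eq: dh} is trivial.
Elsewhere $h_t=H(v_t),$ with
$$v_t=\xi_t-g_t,\quad H(v)=\frac1v\qquad\text{or}\qquad v_t=\xi_t+i\log g_t,\quad H(v)=\frac12\cot\frac v2.$$
In both cases $\dd v_t=\dd\xi_t+2h_t\,\dd t$ and $H'=-(H^2+\ve),$ whence $H''=2H(H^2+\ve).$
It\^o's formula gives \eqref{eq: dh}.

The function $\log Z$ depends on $\xi$ through the terms $\Re\big(a\beta_k\log(\xi-g_t(q_k))\big),$ with $\ee^{i\xi}$ in place of $\xi$ in the radial case.
The $\xi$-derivative of the logarithm is $h_t(q_k)$ in the chordal case and $h_t(q_k)+i/2$ in the radial case.
These expressions vanish if $g_t(q_k)=\infty,$ as they should.
Since $\int\bfs\eta=2b-a$ is real, $\pa_\xi\log Z=a\,\Re\,h_t(\bfs\eta).$
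Finally, $h_t(\bfs\eta)$ is real because $\bfs\eta$ is symmetric.
\end{proof}

\subsection{The exponential martingale}
Consider the Grunsky-type kernel
$$K_t(x,y)=\log\frac{h_t(x)-h_t(y)}{h_0(x)-h_0(y)},\qquad K_t(x,x)=\log\frac{h_t'(x)}{h_0'(x)},\qquad K_0=0.$$
By injectivity, the ratio is holomorphic and has no zeros on $\Omega_t\times\Omega_t.$
Its logarithm, continued in $t,$ is therefore a single-valued holomorphic function there, including on the diagonal.

\begin{proof}[Proof of Theorem~\ref{exponential}]
For $\bfs\sigma=\sum\sigma_j\cdot x_j$ with $x_j\in\Omega_t,$ put
$$Q_t[\bfs\sigma]=\frac12\sum_{j,k}\sigma_j\sigma_kK_t(x_j,x_k)-b\sum_j\sigma_jK_t(x_j,x_j).$$
The points need not be distinct, since merging equal points does not change $Q_t.$
Evaluate \eqref{eq: C} with $w=h_t.$
The tip contributes only one factor, which cancels from the ratio $C[\bfs\beta+\bfs\tau]/C[\bfs\beta].$
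Comparing the times $t$ and $0,$ we obtain
\begin{equation} \label{eq: N}
M_t[\bfs\tau]=M_0[\bfs\tau]\,N_t[\bfs\tau],\qquad N_t[\bfs\tau]:=\exp\big(Q_t[\bfs\eta+\bfs\tau]-Q_t[\bfs\eta]\big).
\end{equation}
This $N_t$ is holomorphic in all the points and charges, because $K_t$ is holomorphic.
It remains to compute its differential.

Let $x\ne y,$ and write $h=h_t(x),$ $\tilde h=h_t(y).$
By \eqref{eq: dh},
$$\frac{\dd(h-\tilde h)}{h-\tilde h}=(\kappa-2)(h^2+h\tilde h+\tilde h^2+\ve)\,\dd t-(h+\tilde h)\,\dd\xi_t.$$
Subtracting It\^o's correction $\frac\kappa2(h+\tilde h)^2\,\dd t,$ we get
\begin{equation} \label{eq: dK}
\dd K_t(x,y)=\dd\mu_t(x)+\dd\mu_t(y)-2h_t(x)h_t(y)\,\dd t,
\end{equation}
where
$$\dd\mu_t=\Big(\big(\tfrac\kappa2-2\big)h_t^2+\big(\tfrac\kappa2-1\big)\ve\Big)\,\dd t-h_t\,\dd\xi_t.$$
Letting $y\to x$ in the integrated identity extends \eqref{eq: dK} to the diagonal.
If $\int\bfs\sigma=2b-a,$ it follows that
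\begin{align*}
\dd Q_t[\bfs\sigma]&=(2b-a)\,\dd\mu_t(\bfs\sigma)-h_t(\bfs\sigma)^2\,\dd t-2b\,\dd\mu_t(\bfs\sigma)+2b\sum_j\sigma_jh_t(x_j)^2\,\dd t\\
&=a\,h_t(\bfs\sigma)\,\dd\xi_t-h_t(\bfs\sigma)^2\,\dd t-a\big(\tfrac\kappa2-1\big)(2b-a)\ve\,\dd t.
\end{align*}
The terms $\sigma_jh_t(x_j)^2$ have cancelled because $2b=a(\frac\kappa2-2).$
We apply this to $\bfs\eta+\bfs\tau$ and to $\bfs\eta,$ and subtract.
By \eqref{eq: dxi} and $\kappa a^2=2,$
\begin{align*}
\dd\log N_t[\bfs\tau]&=a\,h_t(\bfs\tau)\,\dd\xi_t-2h_t(\bfs\eta)h_t(\bfs\tau)\,\dd t-h_t(\bfs\tau)^2\,\dd t\\
&=a\sqrt\kappa\,h_t(\bfs\tau)\,\dd B_t-h_t(\bfs\tau)^2\,\dd t.
\end{align*}
This is the asserted formula.
Using $\kappa a^2=2$ once more, we find $\dd N_t=a\sqrt\kappa\,h_t(\bfs\tau)N_t\,\dd B_t,$ so $N_t$ is a local martingale.
\end{proof}

\begin{egs*}
(a) Take $\bfs\tau=s\cdot z-s\cdot z^*$ and differentiate at $s=0.$
The Schramm-Sheffield observable $\varphi_t(z),$ that is, $\E\,\Phi_{\bfs\beta}(z)$ in $D_t,$ satisfies $\dd\varphi_t(z)=2a\sqrt\kappa\,\Im\,h_t(z)\,\dd B_t$ for every $\bfs\beta.$

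\smallskip\noindent
(b) In the radial case $h_t(q)=i/2.$
For $\bfs\tau=s\cdot q-s\cdot q^*$ we get $N_t[\bfs\tau]=\exp(ia\sqrt\kappa\,sB_t+s^2t),$ the observable of the constant fields in \cite{KM21}.
\end{egs*}

\section{Martingale-observables in the extended OPE family} \label{sec: OPE}

In this section we show that the factorization \eqref{eq: N} into a non-random singular part and a holomorphic martingale survives the operations that define $\FF_{\bfs\beta}.$
We fix a string $\XX$ and charts at its nodes and at the punctures.

\subsection{Localization}
Let $A$ consist of the nodes of $\XX,$ their reflections, and the punctures, and let $T=\min_{x\in A}T_x.$
Let $U_m$ be the union of the coordinate discs of radius $1/m$ centered at the points of $A.$
For large $m,$ these discs have disjoint closures that avoid $p.$
Define
$$T^{(m)}=m\wedge\inf\Big\{t:\ \sup_{U_m}|h_t|\ge m\ \text{ or }\ \sup_{U_m\times U_m}|K_t|\ge m\Big\}.$$
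The flow on $\overline{U_m}$ can be continued as long as $h_t$ stays bounded there, so it is defined at time $T^{(m)}.$
If $t<T,$ then $h$ and $K$ are bounded near $A$ during $[0,t].$
Hence $T^{(m)}\uparrow T.$
From now on we fix $m$ and stop all processes at $T^{(m)}.$
It suffices to prove that the stopped process $M_t$ is a martingale.

\subsection{Admissible processes}
We consider processes that depend on complex parameters and on finitely many variable points, each ranging over one of the discs.
By a \emph{point} we mean such a variable or one of the fixed punctures, and we identify it with its coordinate.
An interior node $z$ gives two variables, $z$ and $z^*.$
We treat them as independent, so that $\pa$ and $\bp$ are the two partial derivatives.
A boundary node gives one variable.

\begin{def*}
A process $G_t$ is \emph{regular} if it is holomorphic in the variables and parameters, and is a martingale for each of their values, with a non-random bound on every compact set of values.
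A \emph{monomial} is a finite product of factors $(x-y)^\alpha$ and $\log(x-y),$ where $x$ and $y$ are two different points in the same disc and $\alpha$ is a polynomial in the parameters.
A process is \emph{admissible} if it is a finite sum of products of a monomial and a regular process.
\end{def*}

Regular processes stay regular when they are multiplied by non-random holomorphic functions, when parameters are fixed, and when a variable is set equal to another point.
Their derivatives are regular too, by Cauchy's integral formula and Fubini's theorem.

\begin{lem} \label{closure}
Derivatives of an admissible process are admissible.
Once the parameters are fixed, so is every coefficient of its expansion as a node $\zeta$ tends to a point $z.$
\end{lem}

\begin{proof}
A derivative of a monomial is a linear combination of monomials, with coefficients polynomial in the parameters.
The first assertion thus follows from Leibniz's rule.

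For the second, let $u=\zeta-z,$ so that $\zeta^*-z^*=\bar u,$ and keep the other points distinct from $z$ and $z^*.$
Write each term of the process as $e_0e_1G_t.$
Here $G_t$ is regular, $e_0e_1$ is a monomial, and $e_0$ collects the factors in which $x-y$ vanishes at $u=0.$
These differences are $\pm u,$ $\pm\bar u,$ and, if $z\in\pa D,$ also $\pm(u-\bar u).$
Hence $e_0$ is a fixed function of $u$ alone, which grows at most like a power of $1/|u|$ along each ray.
The product $e_1G_t$ is holomorphic in $(\zeta,\zeta^*)$ near $(z,z^*),$ and Taylor's formula gives
\begin{equation} \label{eq: Taylor}
e_0e_1G_t=\sum_{j,k\ge0}\frac{e_0(u)\,u^j\,\bar u^k}{j!\,k!}\;\pa_\zeta^j\pa_{\zeta^*}^k(e_1G_t)\Big|_{\zeta=z,\ \zeta^*=z^*}.
\end{equation}
The restricted derivatives on the right are admissible, by the first assertion.
The functions $e_0(u)u^j\bar u^k$ depend neither on $t,$ nor on the sample, nor on the remaining variables.
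Up to an error smaller than any prescribed power of $|u|,$ only finitely many of them contribute.
Thus the sum of the series \eqref{eq: Taylor} over all terms is the asymptotic expansion of the process, and each of its coefficients is a finite linear combination, with constant coefficients, of admissible processes.
\end{proof}

\subsection{The martingale property}

\begin{proof}[Proof of Theorem~\ref{main}]
By the definition of $\FF_{\bfs\beta},$ the process $M_t$ is obtained from correlations in $D_t$ of tensor products of generators by finitely many linear combinations, differentiations, and extractions of OPE coefficients.
These operations are dictated by $\XX$ and by the charts, and they do not depend on $t.$
Each auxiliary node eventually merges with a point of $A,$ so it can be kept in the disc around that point.

By Lemma~\ref{generating} and \eqref{eq: N}, the correlation in $D_t$ of a product of $r$ bosonic fields $\Phi_{\bfs\beta}[\bfs\tau^l]$ and of exponentials with total divisor $\bfs\tau^0$ is
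$$(-i)^r\,\pa_{s_1}\cdots\pa_{s_r}\big|_{s=0}\,\big(M_0[\bfs\tau]\,N_t[\bfs\tau]\big),\qquad \bfs\tau=\bfs\tau^0+s_1\bfs\tau^1+\cdots+s_r\bfs\tau^r.$$
The process $N_t[\bfs\tau]$ is regular.
Indeed, it is a holomorphic family of local martingales by Theorem~\ref{exponential}, and it is bounded for bounded $s$ by \eqref{eq: N}, since $|K_t|\le m.$
The factor $M_0[\bfs\tau]$ is a monomial times a non-random holomorphic function.
To see this, take $w=h_0$ in \eqref{eq: C}.
Then $h_0'$ has no zeros, $h_0(x)-h_0(y)$ has no zeros for $x,y$ in different discs, and $(h_0(x)-h_0(y))/(x-y)$ has no zeros for $x,y$ in the same disc.

Thus $M_0[\bfs\tau]N_t[\bfs\tau]$ is admissible, and so is $M_t,$ by repeated use of Lemma~\ref{closure}.
After the last operation, each disc contains at most one point, so no singular factor remains.
Therefore $M_t$ is regular, and in particular it is a martingale.
\end{proof}

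\begin{rmk*}
Every regular process met in the proof is a finite sum of derivatives of $N_t[\bfs\tau]$ with non-random holomorphic coefficients.
Hence each observable in Theorem~\ref{main} is a fixed linear combination of finitely many derivatives of the exponential in Theorem~\ref{exponential}, taken with respect to charges and positions.
\end{rmk*}

\begin{thebibliography}{99}

\bibitem{ABK}
Tom Alberts, Sung-Soo Byun, and Nam-Gyu Kang.
\newblock Conformal field theory of {G}aussian free fields in a multiply connected domain.
\newblock arXiv:2407.08220.

\bibitem{BB03}
Michel Bauer and Denis Bernard.
\newblock Conformal field theories of stochastic {L}oewner evolutions.
\newblock {\em Comm. Math. Phys.}, 239(3):493--521, 2003.

\bibitem{BB03b}
Michel Bauer and Denis Bernard.
\newblock {SLE} martingales and the {V}irasoro algebra.
\newblock {\em Phys. Lett. B}, 557:309--316, 2003.

\bibitem{BB04}
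Michel Bauer and Denis Bernard.
\newblock {CFT}s of {SLE}s: the radial case.
\newblock {\em Phys. Lett. B}, 583(3-4):324--330, 2004.

\bibitem{BPZ84}
A.~A. Belavin, A.~M. Polyakov, and A.~B. Zamolodchikov.
\newblock Infinite conformal symmetry in two-dimensional quantum field theory.
\newblock {\em Nuclear Phys. B}, 241(2):333--380, 1984.

\bibitem{Cardy04}
John Cardy.
\newblock {SLE}$(\kappa,\rho)$ and conformal field theory.
\newblock arXiv:math-ph/0412033.

\bibitem{Dubedat05}
Julien Dub\'edat.
\newblock {SLE}$(\kappa,\rho)$ martingales and duality.
\newblock {\em Ann. Probab.}, 33(1):223--243, 2005.

\bibitem{Dubedat09}
Julien Dub\'edat.
\newblock {SLE} and the free field: partition functions and couplings.
\newblock {\em J. Amer. Math. Soc.}, 22(4):995--1054, 2009.

\bibitem{IK13}
Konstantin Izyurov and Kalle Kyt\"ol\"a.
\newblock Hadamard's formula and couplings of {SLE}s with free field.
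\newblock {\em Probab. Theory Related Fields}, 155:35--69, 2013.

\bibitem{KM12}
Nam-Gyu Kang and Nikolai~G. Makarov.
\newblock Radial {SLE} martingale-observables.
\newblock arXiv:1208.2789.

\bibitem{KM13}
Nam-Gyu Kang and Nikolai~G. Makarov.
\newblock Gaussian free field and conformal field theory.
\newblock {\em Ast\'erisque}, (353):viii+136, 2013.

\bibitem{KM21}
Nam-Gyu Kang and Nikolai~G. Makarov.
\newblock Conformal field theory on the {R}iemann sphere and its boundary version for {SLE}.
\newblock arXiv:2111.10057.

\bibitem{Kytola06}
Kalle Kyt\"ol\"a.
\newblock On conformal field theory of {SLE}$(\kappa,\rho)$.
\newblock {\em J. Stat. Phys.}, 123(6):1169--1181, 2006.

\bibitem{Kytola07}
Kalle Kyt\"ol\"a.
\newblock Virasoro module structure of local martingales of {SLE} variants.
\newblock arXiv:math-ph/0604047.

\bibitem{Schramm00}
Oded Schramm.
\newblock Scaling limits of loop-erased random walks and uniform spanning trees.
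\newblock {\em Israel J. Math.}, 118:221--288, 2000.

\bibitem{SS13}
Oded Schramm and Scott Sheffield.
\newblock A contour line of the continuum {G}aussian free field.
\newblock {\em Probab. Theory Related Fields}, 157(1-2):47--80, 2013.

\bibitem{SW05}
Oded Schramm and David~B. Wilson.
\newblock {SLE} coordinate changes.
\newblock {\em New York J. Math.}, 11:659--669, 2005.

\bibitem{Werner04}
Wendelin Werner.
\newblock Girsanov's transformation for {SLE}$(\kappa,\rho)$ processes, intersection exponents and hiding exponents.
\newblock {\em Ann. Fac. Sci. Toulouse Math. (6)}, 13(1):121--147, 2004.

\end{thebibliography}

\end{document}
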